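\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hy}{\hat{y}}
\allowdisplaybreaks[1]

\begin{document}

\title[Stability of traveling waves for surface diffusion]{Stability and multistability of traveling waves \\ for surface diffusion of curves \\ with constant contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of the traveling waves found by Kagaya and Kohsaka for plane curves that move by surface diffusion and meet a line at two different acute angles. For every such pair of angles, each wave lying above the line is exponentially stable up to translation and scaling. So is each wave whose curvature at the front has the sign opposite to that of a circular cap, however often it crosses the line. We also give a criterion for instability. It follows that, as the smaller angle tends to zero, arbitrarily many stable waves of the same area coexist, and they alternate with unstable ones.
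\end{abstract}

\maketitle

\section{Introduction}

A family of plane curves $\Gamma(t)$ moves by surface diffusion if
\[
V=-\kappa_{ss}\quad\text{on }\Gamma(t),
\]
where $V$ is the normal velocity, $\kappa$ the curvature and $s$ the arc length. This law goes back to Mullins \cite{M}. We consider open curves whose endpoints $P_-(t)$ and $P_+(t)$ slide along the $x$-axis. The curve is oriented from $P_-$ to $P_+$. Its unit tangent is $T=(\cos\theta,\sin\theta)$, its normal is $\nu=(-\sin\theta,\cos\theta)$, and $\kappa=\theta_s$. The problem is
\begin{equation}\label{SDB}
\left\{\begin{array}{ll}
V=-\kappa_{ss}&\text{on }\Gamma(t),\\
y=0,\quad \kappa_s=0&\text{at }P_\pm(t),\\
\theta=\mp\psi_\pm&\text{at }P_\pm(t),
\end{array}\right.
\end{equation}
with constant contact angles $\psi_\pm\in(0,\pi/2)$. The axis is not an obstacle, so the curve may cross it. The signed area $\A=\int_\Gamma y\,dx$ is conserved.

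If $\psi_+\ne\psi_-$, there are no stationary solutions, and one looks instead for traveling waves
\[
\W(t)=\W(0)+ct\vec e_1,\qquad \vec e_1=(1,0).
\]
In this paper the profile curve $\W(0)$ is always a graph. By reflection we may assume $\psi_+<\psi_-$. Then $c>0$, and we call $P_+$ the \emph{front}.

For the area-preserving curvature flow with the same contact angles, the situation is well understood. The traveling wave is convex and unique up to translation and scaling \cite{SK,KK2}. Shimojo and Kagaya \cite{SK} proved that it is exponentially stable, and Kagaya \cite{K} proved that it attracts every solution starting from a convex cap that is a graph.

For surface diffusion, Kagaya and Kohsaka \cite{KK} discovered a different picture. A wave above the axis always exists, but it need not be convex. As $\psi_+\to0$, more and more waves appear, and they oscillate around the axis. The stability of these waves is mentioned in \cite{KK} as a subject for later analysis. To our knowledge it has remained open for all of them.

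We recall how the waves are obtained. Fix $\psi_-$. By \cite[Proposition 4.1]{KK}, for each $c>0$ there is a unique solution $\Theta(\cdot\,;c)$ of
\[
\Theta'''=c\sin\Theta,\quad |\Theta|<\pi/2\ \text{ on }[0,1],\qquad \Theta(0)=\psi_-,\quad \Theta''(0)=\Theta''(1)=0,
\]
and it depends continuously on $c$. Set $\Psi(c):=-\Theta(1;c)$. Then $\Psi(c)\to\psi_-$ as $c\to0$. Up to translation, the traveling waves of length $1$ correspond one-to-one to the solutions $c$ of $\Psi(c)=\psi_+$. We shall see that $\Psi$ is smooth.

Translations and dilations send waves to waves, so stability has to be understood modulo these symmetries. Fix $\beta\in(0,1)$, and call a $C^{4+\beta}$ curve \emph{admissible} if it satisfies the boundary conditions in \eqref{SDB}.

\begin{df}\label{def}
A traveling wave $\W$ with speed $c$ is \emph{stable} if there are $\varepsilon_0,\delta,C>0$ with the following property. If $\Gamma(0)$ is admissible and $\varepsilon$-close to $\W(0)$ in $C^{4+\beta}$, with $\varepsilon\le\varepsilon_0$, then the solution of \eqref{SDB} exists for all $t>0$. Moreover, in suitable parametrizations,
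\[
\bigl\|\Gamma(t)-\mu\W(0)-(\mu^{-3}ct+h)\vec e_1\bigr\|_{C^{4+\beta}}\le C\varepsilon e^{-\delta t}
\]
for some constants $\mu,h$ with $|\mu-1|+|h|\le C\varepsilon$.

The wave is \emph{unstable} if there are $\varepsilon_0>0$ and admissible curves, arbitrarily close to $\W(0)$ in $C^{4+\beta}$, whose evolutions reach Hausdorff distance at least $\varepsilon_0$ from the set of all curves $\mu\W(0)+h\vec e_1$.
\end{df}

\begin{thm}\label{thm:main}
Let $0<\psi_+<\psi_-<\pi/2$, and let $\W$ be a traveling wave for \eqref{SDB} of length $1$ and speed $c$.
\begin{itemize}
\item[(i)] If $\W(0)$ lies above the $x$-axis except at its endpoints, then $\W$ is stable.
\item[(ii)] If the curvature of $\W(0)$ at the front is non-negative, then $\W$ is stable.
\item[(iii)] If $\Psi'(c)>0$, then $\W$ is unstable.
\item[(iv)] For each $\psi_-$ and each $j\in\mathbb N$ there is $m_j>0$ such that the following holds for $\psi_+<m_j$. There are at least $2j-1$ waves of length $1$. If the $2j-1$ slowest are numbered $\W_1,\dots,\W_{2j-1}$ by increasing speed, then $\W_k$ is stable for odd $k$ and unstable for even $k$.
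\end{itemize}
\end{thm}

Parts (i)--(iii) involve no smallness assumption on the angles or on their difference. Part (i) applies to the wave of \cite[Theorem 7.1(i)]{KK}, so a stable wave exists for every pair of angles. Part (ii) applies to every wave of odd index $k$ in \cite[Theorem 1.1(iv)]{KK}. Such a wave crosses the axis $k-1$ times.

All waves have positive area (Lemma \ref{lem:area}), so the $j$ stable waves in (iv) can be scaled to a common area. Thus, in contrast with the area-preserving curvature flow, the angles and the area do not determine the final shape, and the number of possible final shapes is unbounded. The theorem leaves one class of waves undecided; see Remark \ref{rem:last}.

The main difficulty is that the linearized operator is of fourth order and is not self-adjoint. There is no maximum principle, the coefficients are not explicit, and complex eigenvalues have to be excluded. We show that the linearized flow contracts a weighted $H^{-1}$ norm modulo translations. Where the profile is positive, we divide the perturbation by the translation mode. This gives a quadratic form whose coefficients are controlled by one monotone quantity of the profile equation. For (i), the Brascamp--Lieb inequality \cite{BL} then finishes the argument. For (ii), we use this form up to the highest point of the curve, and treat the oscillating part with an exponential weight and a completion of squares.

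Several of the tools are classical. Exponential weights for traveling waves are due to Sattinger \cite{Sa}. For (iii) we compute the derivative of an Evans function from a symmetry, in the manner of Pego and Weinstein \cite{PW}. The step from linear to nonlinear stability is a discrete-time form of the generalized principle of linearized stability \cite{PSZ}. The monotone quantities of the profile equation come from \cite[Section 6]{KK}.

Earlier stability results for surface diffusion with boundary conditions concern mainly stationary and self-similar solutions. Garcke, Ito and Kohsaka \cite{GIK1,GIK2} treated stationary arcs, for which the linearization is self-adjoint in $H^{-1}$. See \cite{GM} for arcs in cones and \cite{GK} for self-similar grooves. Abels and Butz \cite{AB} proved short time existence for \eqref{SDB} with equal angles. Other traveling waves of surface diffusion were constructed in \cite{KNV} and \cite{OW}.

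Section \ref{sec:lin} contains the profile equation and the linearized problem, and Section \ref{sec:profile} the estimates of the profile curves. Sections \ref{sec:upper} and \ref{sec:cross} establish the contraction property in cases (i) and (ii). Section \ref{sec:unst} produces an unstable eigenvalue, and Section \ref{sec:main} completes the proof. Decimal constants in inequalities are rounded in the safe direction.

\section{Profile equation and linearized problem}\label{sec:lin}

We dilate the wave so that its speed is $1$. Its length is then $L=c^{1/3}$. Let $\gamma=(x,y):[0,L]\to\mathbb R^2$ be the profile curve, parametrized by arc length, with $\gamma(0)=0$. Its normal velocity is $-\sin\theta$, so $\kappa''=\sin\theta=y'$. The boundary conditions give
\begin{equation}\label{profile}
\begin{gathered}
\theta'=\kappa,\qquad\kappa'=y,\qquad y'=\sin\theta,\qquad|\theta|<\pi/2,\\
y(0)=y(L)=0,\qquad\theta(0)=\psi_-,\qquad\theta(L)=-\psi_+.
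\end{gathered}
\end{equation}
Let $s_1$ be the first zero of $\theta$, and put $\sigma=s-s_1$. We use throughout the functions
\[
u=1-\cos\theta,\qquad D=u-\kappa y,\qquad b=\cos\theta-\kappa y=1+D-2u.
\]

In the frame that moves with the wave, a solution of \eqref{SDB} has normal velocity $-(\kappa_s-y)_s$, and $\kappa_s-y$ vanishes at its endpoints. Under a variation $v\nu+\tau T$ of $\gamma$, the variations of $\theta$, $y$ and $\kappa_s-y$ are
\begin{equation}\label{var}
v'+\kappa\tau,\qquad v\cos\theta+\tau\sin\theta,\qquad Jv:=(v''+\kappa^2v)'-bv.
\end{equation}
All three must vanish at the endpoints. The linearized problem is therefore
\begin{equation}\label{lin}
v_t=-(Jv)',\qquad v'=\kappa\cot\theta\;v,\quad Jv=0\quad\text{at }s=0,L.
\end{equation}
Area-preserving variations have the form $v=\phi'$ with $\phi(0)=\phi(L)=0$. On them, \eqref{lin} becomes $\phi_t=A\phi$, where
\begin{equation}\label{A}
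A\phi=-\phi''''-(\kappa^2\phi')'+b\phi',\qquad \phi=0,\quad\phi''=\kappa\cot\theta\;\phi'\quad\text{at }s=0,L.
\end{equation}
The operator $A$ is sectorial in $L^2(0,L)$ and has compact resolvent. The function $y$ satisfies the boundary conditions and $Ay=0$. This is the translation mode.

For $a\ge0$ and smooth complex-valued $f$ with $f(0)=f(L)=0$, define
\begin{multline}\label{F}
F_a(f)=\int_0^L\Bigl(|f''|^2-(\kappa^2+6a^2)|f'|^2-b\Re(f'\bar f)+(ab+a^2\kappa^2+a^4)|f|^2\Bigr)ds\\
-\Bigl[\kappa\cot\theta\,|f'|^2\Bigr]_0^L .
\end{multline}

\begin{lemma}\label{lem:spec}
Suppose that, for some $a\ge0$, we have $F_a(f)>0$ whenever $f\ne0$ and $\int_0^Le^{a\sigma}yf\,ds=0$. Then $0$ is an algebraically simple eigenvalue of $A$, and all other eigenvalues have negative real part.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda$ with $\Re\lambda\ge0$ and a smooth $\phi\notin\mathbb Cy$ in the domain of $A$ such that $(A-\lambda)\phi\in\mathbb Cy$. After subtracting a multiple of $y$, we have $\int e^{2a\sigma}y\phi=0$. Put $f=e^{a\sigma}\phi$. Integration by parts gives
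\[
\Re\lambda\int_0^L|f|^2=\Re\int_0^Le^{2a\sigma}\bar\phi\,A\phi=-F_a(f)<0,
\]
which is a contradiction.
\end{proof}

On an interval where $y>0$, we set
\[
p=y'/y,\qquad q=y''/y,\qquad \Pi=2p^2-3q-\kappa^2,\qquad U=f'-pf=y\,(f/y)'.
\]

\begin{lemma}\label{lem:ground}
On such an interval,
\begin{multline}\label{ground}
|f''|^2-\kappa^2|f'|^2-b\Re(f'\bar f)=|U'|^2+\Pi|U|^2-b\Re(U\bar f)\\
+\Bigl(p|U|^2+2q\Re(U\bar f)+(pq-\cos\theta)|f|^2\Bigr)',
\end{multline}
and for every $\eta\in\mathbb R$,
\begin{equation}\label{hardy}
|U'|^2\ge\bigl((\eta-\eta^2)p^2-\eta q\bigr)|U|^2+\bigl(\eta p|U|^2\bigr)'.
\end{equation}
Moreover,
\begin{equation}\label{coef}
\begin{gathered}
-y^2p'=G:=D+u(1-D),\qquad -y^2q=(D-u)(1-u),\\
y^2\Pi=u(1-D)+D(3-D).
\end{gathered}
\end{equation}
If the interval ends at $s=0$ or $s=L$, then at that end $p|U|^2$ tends to $0$, and the bracket in \eqref{ground} tends to $\kappa\cot\theta\,|f'|^2$.
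\end{lemma}

\begin{proof}
For \eqref{ground}, insert $f'=U+pf$ and $f''=U'+pU+qf$, and use $p'=q-p^2$ and $q'=\cos\theta-\kappa^2p-pq$. Inequality \eqref{hardy} is $|U'-\eta pU|^2\ge0$. For \eqref{coef}, use $y'^2=2u-u^2$, $y''=\kappa(1-u)$ and $\kappa y=u-D$. The zeros of $y$ at $s=0,L$ are simple. Hence $f/y$ is smooth there and $U$ vanishes, which gives the limits.
\end{proof}

\section{Estimates of the profile curves}\label{sec:profile}

Equation \eqref{profile} gives three monotone quantities:
\begin{equation}\label{mono}
D'=-y^2,\qquad\Bigl(\frac{\kappa^2}2-\theta y\Bigr)'=-\theta\sin\theta,\qquad\Bigl(\frac{y^2}2-\kappa\sin\theta\Bigr)'=-\kappa^2\cos\theta.
\end{equation}
Since $D=u$ at both ends, $0<D<1$ on $[0,L]$.

We also use the following sign rule (compare \cite{KK,OW}). \emph{At no point of $[0,L)$ are $y,\theta,\kappa$ all non-negative or all non-positive.} Indeed, they cannot all vanish, so they would then have a strict sign up to $s=L$, where $y=0$.

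We write
\[
y_1=y(s_1),\qquad k_1=-\kappa(s_1),\qquad\rho=k_1/y_1,\qquad D_1=D(s_1)=\rho y_1^2.
\]

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] On $(0,s_1]$ we have $y>0$ and $\kappa<0$. Moreover,
\begin{equation}\label{top}
D_1+\frac\pi4y_1^3<1.
\end{equation}
\item[(ii)] On $[s_1,L]$ we have $|y|\le y_1$ and $|\kappa|\le k_1$. Also $\int_{s_1}^Ly^2\le D_1$ and $\int_{s_1}^L\theta\sin\theta\le k_1^2/2$.
\item[(iii)] If $\kappa$ has a zero, then $u\le D_1/3$ on $[s_1,L]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The signs follow from $y'=\sin\theta$ and the sign rule. On $[0,s_1]$ regard $\cos\theta$ as a function of $y$. Its derivative $-\kappa$ is decreasing, so it is concave, and $\cos\theta\ge y/y_1$. Therefore
\[
1-D_1>\int_0^{s_1}y^2\,ds\ge\int_0^{y_1}\frac{y^2\,dy}{\sqrt{1-y^2/y_1^2}}=\frac\pi4y_1^3.
\]

(ii) The maximum of $|y|$ is attained where $\theta=0$. The maximum of $|\kappa|$ is attained at $s_1$ or where $y=0$. All the claims now follow from \eqref{mono}.

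(iii) Let $s_2$ be the first zero of $\kappa$. On $(s_1,s_2)$ we have $\kappa,\theta<0$. So $y$ is positive by the sign rule, and it is concave and decreasing. For such a function, $\int y^2\ge\frac23y_1\int y$. Since $\int_{s_1}^{s_2}y=k_1$, this gives $D(s_2)\le D_1/3$. The maximum of $u$ on $[s_1,L]$ is attained at a zero of $\kappa$ or at $L$, and there $u=D\le D(s_2)$.
\end{proof}

In the rest of this section we assume that $y$ has a zero in $(0,L)$. We work on $[s_1,L]$, that is, for $\sigma\in[0,\ell]$ with $\ell=L-s_1$. Arguments of functions are values of $\sigma$, and integrals and $L^2$ norms are taken over $[0,\ell]$.

If $\kappa$ had no zero, then $y,\theta,\kappa\le0$ at the first interior zero of $y$, against the sign rule. So Lemma \ref{lem:basic}(iii) applies and $u<1/3$. With $n:=\theta-\sin\theta$, it follows that
\begin{equation}\label{rough}
|\theta|\le0.8411,\qquad|n|\le|\theta|^3/6\le0.118|\theta|,\qquad\|\theta\|^2\le0.565k_1^2.
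\end{equation}
Let $\omega=e^{2\pi i/3}$, and set
\[
Z=y+\omega\kappa+\omega^2\theta,\qquad W=y+\kappa+\theta,\qquad S=y^2+\kappa^2+\theta^2.
\]
Then
\begin{equation}\label{ZW}
\begin{gathered}
Z'=\omega Z-n,\qquad W'=W-n,\qquad 3S=2|Z|^2+W^2,\\
3y=W+2\Re Z,\qquad3\theta=W+2\Re(\omega Z).
\end{gathered}
\end{equation}
The function $4|Z|^2-W^2$ has derivative $-6S-6n(y-\theta-\kappa)\le0$, and it equals $3(\theta-\kappa)^2$ at $\sigma=\ell$. Hence
\[
|W|\le2|Z|,\qquad|\theta|\le\tfrac43|Z|,\qquad|n|\le0.16|Z|,
\]
and in particular $Z\ne0$. Thus $\log|Z|$ decreases at a rate of at least $0.34$, and $\arg Z$ increases at a rate between $0.7$ and $1.03$. From
\begin{equation}\label{duh}
W(\sigma)=e^{\sigma-\ell}W(\ell)+\int_\sigma^\ell e^{\sigma-t}n(t)\,dt
\end{equation}
we obtain
\begin{equation}\label{W1}
|W|\le\bigl(2e^{-1.34(\ell-\sigma)}+0.12\bigr)|Z|.
\end{equation}

Initially, $Z(0)=y_1-k_1\omega$ has argument in $(-\pi/3,0)$. At a zero of $y$ we have $Z=\omega(\kappa+\omega\theta)$. So at such a point $\theta\ge0$ if and only if $\arg Z\in[2\pi/3,5\pi/3]$ modulo $2\pi$. At the last interior zero of $y$ we have $\theta\ge0$, while $\theta(\ell)<0$. Hence $\arg Z(\ell)>5\pi/3$. If in addition $\kappa(\ell)\ge0$, then $\arg Z(\ell)\in[\pi/3,2\pi/3)$ modulo $2\pi$, so $\arg Z(\ell)\ge7\pi/3$. Consequently,
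\begin{equation}\label{length}
\ell\ge5.08,\qquad\text{and}\quad\ell\ge7.11\ \text{ if }\kappa(\ell)\ge0.
\end{equation}
Since $W(0)=y_1-k_1$, \eqref{W1} gives $|y_1-k_1|\le0.123|Z(0)|$. Together with $|Z(0)|\le\sqrt3\max\{y_1,k_1\}$, this yields
\begin{equation}\label{Z0}
|Z(0)|\le2.21k_1.
\end{equation}

\begin{lemma}\label{lem:area}
Every traveling wave has positive area $\A$.
\end{lemma}

\begin{proof}
This is clear if $y>0$ on $(0,L)$. Otherwise, the part $s<s_1$ contributes a positive amount, and the rest contributes
\[
\int y\cos\theta=k_1+\kappa(\ell)-\int yu.
\]
By \eqref{length} and \eqref{Z0}, $|\kappa(\ell)|\le\frac2{\sqrt3}|Z(\ell)|\le0.46k_1$. By \eqref{rough}, $|\int yu|\le\frac12\sup|\theta|\,\|\theta\|\,\|y\|\le0.32k_1$. The sum is therefore positive.
\end{proof}

\begin{lemma}\label{lem:sharp}
Assume that $y$ has a zero in $(0,L)$ and that the curvature at the front is non-negative. Then the following hold on $[0,\ell]$.
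\begin{itemize}
\item[(i)] $|\rho-1|\le0.03$, $\ y_1^2\le0.63$ and $D_1\le0.63$.
\item[(ii)] $\theta^2\le0.436$, $\ \|\theta\|^2\le0.539k_1^2\le0.35$ and $\|\kappa\|^2\le0.35$.
\item[(iii)] $\ell\ge8.9$, and $Z=y_1(1-\omega)e^{\omega\sigma+E(\sigma)}$ with $|E|\le0.06$. Moreover,
\begin{equation}\label{env}
|Z|\le1.84y_1e^{-\sigma/2},\qquad|W|\le\bigl(0.07+2e^{-1.4(\ell-\sigma)}\bigr)|Z|.
\end{equation}
\item[(iv)] $b-1\ge-0.142$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{length} and \eqref{Z0}, $e^{-\ell}|W(\ell)|\le0.0004k_1$. Since $|n|\le0.1$, \eqref{duh} gives $y_1\ge0.9996k_1-0.1$. Then \eqref{top} forces $k_1<0.87$. Next, $|\theta|\le k_1\sigma$ and $\sigma e^{-\sigma}\le1/e$, so \eqref{duh} and \eqref{rough} give
\[
|y_1-k_1|\le0.0004k_1+\frac{k_1}{6e}\|\theta\|^2\le0.027k_1.
\]
Hence $|\rho-1|\le0.03$. The other two bounds follow from \eqref{top}. We also note that $k_1^2=\rho D_1\le0.649$.

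(ii) Now $u\le0.21$. This gives $\theta^2\le0.436$ and $|n|\le0.0727|\theta|$, and the bound on $\|\theta\|$ follows from Lemma \ref{lem:basic}(ii). Since $(\kappa\theta)'=\kappa^2+yy'+yn$ and $\kappa\theta\le0$ at $\sigma=\ell$,
\[
\|\kappa\|^2\le\tfrac12y_1^2+0.0727\|y\|\,\|\theta\|\le0.35.
\]

(iii) Now $|n|\le0.097|Z|$, so $\log|Z|$ decreases at a rate of at least $0.4$. Then \eqref{duh} gives the bound on $W$ in \eqref{env}. Also $\theta^2\le\frac{16}9|Z|^2\le3.4e^{-0.8\sigma}$. We have
\[
E(\sigma)=\log\frac{1-\rho\omega}{1-\omega}-\int_0^\sigma\frac nZ.
\]
Using $3|\theta|\le2|Z|+|W|$, we find
\begin{align*}
|E|&\le0.0175+\frac1{18}\int\theta^2\bigl(2.07+2e^{-1.4(\ell-\sigma)}\bigr)\\
&\le0.0175+0.04025+0.0022\le0.06.
\end{align*}
The bound on $Z$ follows. Finally, $7\pi/3\le\arg Z(\ell)\le-\pi/6+\sqrt3\,\ell/2+0.06$ gives $\ell\ge8.9$.

(iv) We have $\theta^2/2+\kappa y=W^2/6+\Re(\omega^2Z^2)/3$ and $\omega^2(1-\omega)^2=-3$. Hence
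\[
b-1=-u-\kappa y\ge y_1^2\Re e^{2\omega\sigma+2E}-W^2/6.
\]
With $t=\sqrt3\,\sigma+2\Im E\ge-0.12$,
\[
\Re e^{2\omega\sigma+2E}=e^{2\Re E+2\Im E/\sqrt3}\,e^{-t/\sqrt3}\cos t\ge-1.149\cdot0.1911,
\]
because $e^{-t/\sqrt3}\cos t$ is smallest at $t=5\pi/6$. By \eqref{env}, $W^2/6\le0.0032$. These bounds give (iv).
\end{proof}

\section{Profile curves in the upper half plane}\label{sec:upper}

\begin{prop}\label{prop:upper}
If $y>0$ on $(0,L)$, then the hypothesis of Lemma \ref{lem:spec} holds with $a=0$.
\end{prop}

\begin{proof}
Let $\int yf=0$. We apply \eqref{ground}, and \eqref{hardy} with $\eta=1/2$, on $(0,L)$. The boundary terms cancel those in \eqref{F}. By \eqref{coef},
\[
F_0(f)\ge\int_0^L\Bigl(\frac R{y^2}|U|^2-b\Re(U\bar f)\Bigr),\qquad R:=D\Bigl(\frac72-D\Bigr)+u\Bigl(1-\frac32D\Bigr)+\frac{u^2}4.
\]
The density $y^2$ is log-concave, since $-(\log y^2)''=2G/y^2>0$, and $f/y$ has mean zero with respect to it. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that, for a probability density $e^{-\Phi}$ with $\Phi''>0$, the variance of a function $g$ is at most the mean of $|g'|^2/\Phi''$. Here it gives
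\[
\int_0^L|f|^2\le\int_0^L\frac{y^2}{2G}|U|^2.
\]
Since $|bUf|\le\frac14b^2|U|^2+|f|^2$, it suffices to prove that
\begin{equation}\label{goal}
R>\frac{b^2y^2}4+\frac{y^4}{2G}\quad\text{on }(0,L).
\end{equation}
We shall use $G\ge D$, $|b|\le1+D$ and $R\ge\frac94D$. The last bound is clear for $D\le\frac23$. For $D\ge\frac23$, minimizing in $u$ gives $R-\frac94D\ge D(\frac54-D)-(\frac32D-1)^2\ge0$.

\emph{An upper bound for $y$.} Since $\kappa'=y>0$, the function $\theta$ is convex. So $\theta<0$ and $y$ is decreasing on $(s_1,L]$. There $du/dy=\kappa$, and $\kappa$ increases with $s$. Fix $s\in[s_1,L)$. At the later point where the height is $\xi y(s)$, we therefore have
\[
\sin^2\theta\le2u(s)+2\bigl(D(s)-u(s)\bigr)_+(1-\xi).
\]
Since $D(s)>\int_s^Ly^2$, it follows that on $[s_1,L)$
\begin{equation}\label{int}
D\ge y^3\int_0^1\frac{\xi^2\,d\xi}{\sqrt{2u+2(D-u)_+(1-\xi)}}.
\end{equation}
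At $s_1$ this reads $\rho^3\ge128/225$, so $\rho\ge0.82$. In general, Jensen's inequality for the measure $3\xi^2d\xi$ gives
\[
y^6\le\max\bigl\{\tfrac92D^2(D+3u),\,18D^2u\bigr\}.
\]
For $t\ge0$ we have $(\frac74+t)^3\ge\max\{\frac92(1+3t),18t\}$. Hence
\begin{equation}\label{ybound}
y^2\le\tfrac74D+u\quad\text{on }[s_1,L).
\end{equation}

\emph{Case 1: $s\le s_1$.} Here $y^2\le y_1^2\le D/\rho$. The right side of \eqref{goal} is at most $(\rho^{-1}+\frac12\rho^{-2})D<2D<R$.

\emph{Case 2: $s>s_1$ and $D\ge3/7$.} By \eqref{top}, $y^2\le\bigl(\frac4\pi(1-D)\bigr)^{2/3}$. Thus $y^4/(2G)\le0.77$. Also $b^2y^2/4\le0.42$, because $(1+D)^2(1-D)^{2/3}$ is largest at $D=1/2$. On the other hand, $R\ge D(\frac72-D)\ge1.31$ if $D\le\frac23$, and $R\ge\frac94D\ge1.5$ otherwise.

\emph{Case 3: $s>s_1$ and $D\le3/7$.} If $\kappa\le0$, then $u\le D$. If $\kappa>0$, then $u\le1/3$ by Lemma \ref{lem:basic}(iii). So $u\le3/7$ in either case. By \eqref{ybound} and the Cauchy--Schwarz inequality,
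\[
\frac{y^4}{2G}\le\frac12\Bigl(\frac{49}{16}D+\frac u{1-D}\Bigr)\le\frac{49}{32}D+\frac u2+\frac78Du.
\]
Since $b=1+D-2u\in[\frac17,\frac{10}7]$, we have $b^2\le1+\frac{17}7(D-2u)_+$. Hence
\[
\frac{b^2y^2}4\le\frac7{16}D+\frac u4+1.37D(D-2u)_+.
\]
The difference of the two sides of \eqref{goal} is thus at least
\[
D\Bigl(\frac{49}{32}-D-\frac{19}8u-1.37(D-2u)_+\Bigr).
\]
The three subtracted terms add up to at most $\max\{\frac{27}8,2.37\}\cdot\frac37<1.45$, so this is positive.
\end{proof}

\section{Profile curves crossing the $x$-axis}\label{sec:cross}

\begin{prop}\label{prop:cross}
If $y$ has a zero in $(0,L)$ and the curvature at the front is non-negative, then the hypothesis of Lemma \ref{lem:spec} holds with $a=1/6$.
\end{prop}

Lemma \ref{lem:sharp} is available throughout this section. Let $\hy=y/y_1$, and let $f_0$ and $f_1$ be the values of $f$ and $f'$ at $s_1$. We add a multiple of the constraint to the quadratic form and write
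\begin{equation}\label{split}
F_{1/6}(f)+2\Re\Bigl(\bar f_0\int_0^Le^{\sigma/6}\hy f\,ds\Bigr)=I_-+I_+.
\end{equation}
Here $I_-$ consists of the integrals over $(0,s_1)$ and the boundary term at $s=0$, and $I_+$ is the rest.

\subsection{The part behind the highest point}

\begin{lemma}\label{lem:head}
The quantity $\N^2:=\int_0^{s_1}\bigl(|U'|^2+(\Pi-0.46)|U|^2\bigr)$ is positive unless $U\equiv0$ on $(0,s_1)$. Moreover, $|f_1|\le0.86\,\N$ and
\[
I_-\ge\N^2-1.4\,\N|f_0|-2\rho\Re(f_1\bar f_0)+0.058|f_0|^2.
\]
\end{lemma}

\begin{proof}
Integrals and norms are over $(0,s_1)$. We write $r=s_1-s$ and $f=\hy g$, so that $U=\hy g'$. We also put $\tilde g=g-f_0$. On this interval $D_1\le D<1$, $0\le b\le2$ and $|\kappa|\ge k_1$.

\emph{Step 1: the profile.} The function $\Xi=1.03(y+\theta)+\kappa$ satisfies $\Xi'\le\Xi$ and $\Xi(s_1)\ge0$. Hence $\Xi\ge0$ on $(0,s_1)$. As $\theta\cos\theta\le\sin\theta$, this gives
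\begin{equation}\label{q}
-q\le1.03(\cos\theta+p),\qquad\text{so that}\qquad b+q\ge-0.03-1.03p.
\end{equation}
In particular $-\hy''\le1.03(1+\hy')$. Integrating from $s_1$, we get
\[
\hy\ge1-\frac{e^{1.03r}-1-1.03r}{1.03}\ge1-0.75r^2\quad\text{for }r\le1,
\]
which also shows $s_1>1$. Thus $Y(s):=\int_0^se^{\sigma/6}\hy^2$ satisfies
\begin{equation}\label{Y}
Y(s_1)\ge\int_0^1(1-r/6)(1-0.75r^2)^2dr\ge0.576.
\end{equation}

In the other direction, \eqref{coef} gives $-p'\ge\rho/\hy^2$. Therefore $p\ge\rho r$ and $p^2\ge\rho(\hy^{-2}-1)$. The second inequality implies $\hy\le\cos(\sqrt\rho\,r)$ and $s_1\le\pi/(2\sqrt\rho)$. Integrating these bounds, we find
\begin{equation}\label{norms}
\begin{gathered}
\|\hy\|^2\le\frac\pi{4\sqrt\rho}\le0.8,\qquad\|\hy^2\|^2\le\frac{3\pi}{16\sqrt\rho}\le0.7734^2,\\
\|Y\|^2\le\rho^{-3/2}\Bigl(\frac{\pi^3}{96}-\frac{3\pi}{64}\Bigr)\le0.429^2.
\end{gathered}
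\end{equation}
Expanding $\int\hy^2|\tilde g'+\tilde g/r|^2\ge0$ gives $\|U\|^2\ge\int(2p/r)\hy^2|\tilde g|^2$. Since $p\ge\rho r$,
\begin{equation}\label{poinc}
\|\hy\tilde g\|^2\le0.516\|U\|^2.
\end{equation}

\emph{Step 2: the norm $\N$.} By \eqref{coef}, $\Pi\ge\rho(3-D_1)\ge2.29$. As $U(0)=0$ and $U(s_1)=f_1$, we get $\N^2\ge\sqrt{1.83}\,|f_1|^2$. This proves the first two claims.

Next, \eqref{coef} gives $y^2(\Pi-q)=\kappa^2y^2+2D(2-D)$. Therefore
\[
\hy^2(\Pi-q-0.46)\ge2\rho(2-D_1)-(0.46-\rho D_1)_+\ge2.65.
\]
By \eqref{hardy} with $\eta=1$,
\begin{equation}\label{Ng}
\N^2\ge2.65\|g'\|^2.
\end{equation}

\emph{Step 3: the estimate.} We use \eqref{ground}, with $p(s_1)=0$ and $q(s_1)=-\rho$, and the identity $|f'|^2=|U|^2-q|f|^2+(p|f|^2)'$. Dropping the non-negative terms $(a^2\kappa^2+a^4)|f|^2$, we obtain
\begin{multline*}
I_-\ge\int\Bigl(|U'|^2+\bigl(\Pi-\tfrac16\bigr)|U|^2-b\hy^2\Re(g'\bar g)+\frac{b+q}6\,\hy^2|g|^2\Bigr)\\
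-2\rho\Re(f_1\bar f_0)-|f_0|^2+2Y(s_1)|f_0|^2-2\Re\Bigl(\bar f_0\int Yg'\Bigr).
\end{multline*}
Since $b'=-2\kappa\sin\theta-y^2\ge-0.63$, \eqref{poinc} gives
\[
-\int b\hy^2\Re\bigl(g'\,\overline{\tilde g}\bigr)=\frac12\int(b\hy^2)'|\tilde g|^2\ge-0.163\|U\|^2.
\]
We have $\int\hy\hy'|g|^2=\frac12|f_0|^2-\int\hy^2\Re(g'\bar g)$. So \eqref{q}, \eqref{norms} and \eqref{poinc} give
\begin{align*}
\int\frac{b+q}6\,\hy^2|g|^2&\ge-0.005\|\hy g\|^2-0.172\int\hy\hy'|g|^2\\
&\ge-0.094|f_0|^2+0.172\Re\Bigl(\bar f_0\int\hy^2g'\Bigr)-0.13\|U\|^2.
\end{align*}
Since $\frac16+0.163+0.13\le0.46$, these bounds and \eqref{Y} yield
\[
I_-\ge\N^2-2\rho\Re(f_1\bar f_0)+0.058|f_0|^2-\Re\Bigl(\bar f_0\int\bigl((b-0.172)\hy^2+2Y\bigr)g'\Bigr).
\]
By \eqref{norms} and \eqref{Ng}, the last integral has modulus at most
\[
(1.83\cdot0.7734+2\cdot0.429)\,\N/\sqrt{2.65}\le1.4\,\N.\qedhere
\]
\end{proof}

\subsection{The oscillating part}

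In this subsection the variable is $\sigma\in[0,\ell]$.

\begin{lemma}\label{lem:tail}
There is a real constant $\Lambda$ with $|\Lambda-2\rho|\le0.53$ such that
\[
I_+\ge\Lambda\Re(f_1\bar f_0)+1.12|f_0|^2.
\]
If $f_0=0$, then $I_+\ge0.008\int_0^\ell|f|^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: completing the square.} Let $F_+$ be the part of $F_{1/6}(f)$ that belongs to $I_+$. Its boundary term at the front is non-negative, because $\kappa\ge0>\theta$ there. Set
\[
\chi=f''+\tfrac12f'+\tfrac13f,\qquad\mathcal E=|f'|^2+\tfrac13|f|^2.
\]
Then $\mathcal E'=2\Re(\chi\bar f')-|f'|^2$, and
\[
|f''|^2-\tfrac16|f'|^2+\tfrac16|f|^2=|\chi|^2+\tfrac14|f'|^2+\tfrac1{18}|f|^2-\bigl(\tfrac12\mathcal E+\tfrac23\Re(f'\bar f)\bigr)'.
\]
Put $\sigma_0=\ell-4.8\ge4.1$ and
\[
K(\sigma)=1.1\int_\sigma^\ell\kappa^2+\tfrac18(\sigma-\sigma_0)_+.
\]
Then $K(0)\le0.385$ and $K(\ell)=0.6$. We add $0=[K\mathcal E]_0^\ell-\int(K\mathcal E)'$ to $F_+$, and use $-\int\Re(f'\bar f)=\frac12|f_0|^2$ and $(\frac12-K(0))\mathcal E(0)\ge0.038|f_0|^2$. This gives
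\begin{multline*}
F_+\ge0.538|f_0|^2+\tfrac23\Re(f_1\bar f_0)+0.1|f'(\ell)|^2\\
+\int\bigl(|\chi|^2-2K\Re(\chi\bar f')+K|f'|^2+Q\bigr),
\end{multline*}
where
\begin{multline*}
Q=\bigl(\tfrac14-K'-\kappa^2\bigr)|f'|^2-(b-1)\Re(f'\bar f)\\
+\Bigl(\frac1{18}+\frac1{1296}-\frac{K'}3+\frac{b-1}6+\frac{\kappa^2}{36}\Bigr)|f|^2.
\end{multline*}

For $\sigma<\sigma_0$ we have $K'=-1.1\kappa^2$ and $0\le K\le0.385$. We claim that $Q\ge0.04|f'|^2+0.008|f|^2$ there. With $t=b-1$, this follows from
\begin{equation}\label{disc}
t^2\le(0.84+0.4\kappa^2)\bigl(0.0483+t/6+0.394\kappa^2\bigr).
\end{equation}
If $t\le0$, then \eqref{disc} holds by Lemma \ref{lem:sharp}(iv), since $0.142^2\le0.84(0.0483-0.142/6)$. If $t>0$, then $t\le|\kappa y|$, so $\kappa^2\ge1.58t^2$. The right side of \eqref{disc} is then at least
\[
0.55t^2+(0.04+0.39t^4)+(0.14t+0.105t^3)\ge(0.55+0.24+0.24)t^2.
\]

For $\sigma>\sigma_0$, \eqref{ZW} and \eqref{env} give $S\le0.025$. Hence $|b-1|\le S/2\le0.0125$ and $K'=\frac18-1.1\kappa^2>0$, so $0\le K\le0.6$. The coefficients of $|f'|^2$ and $|f|^2$ in $Q$ are at least $0.125$ and $0.0125$. Thus $Q\ge0.11|f'|^2+0.008|f|^2$.

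Now $K^2/(K+0.02)\le0.37$ in the first range, and $K^2/(K+0.09)\le0.53$ in the second. Let $\vartheta=0.63$ for $\sigma<\sigma_0$ and $\vartheta=0.47$ for $\sigma>\sigma_0$. We conclude that
\begin{multline}\label{Fplus}
F_+\ge0.538|f_0|^2+\tfrac23\Re(f_1\bar f_0)+0.1|f'(\ell)|^2\\
+\int\bigl(\vartheta|\chi|^2+0.02|f'|^2+0.008|f|^2\bigr).
\end{multline}
This proves the last claim of the lemma.

\emph{Step 2: the constraint in terms of $\chi$.} Let
\[
d=\Bigl(\omega^2-\frac\omega6+\frac5{18}\Bigr)^{-1}=\frac{-45+189\sqrt3\,i}{337},\qquad w=\frac3{10}W+\frac23\Re(dZ).
\]
Then $w=d_1y+d_2\theta+d_3\kappa$, with
\[
d_1=0.21097\ldots,\qquad d_2=0.90534\ldots,\qquad d_3=-0.21632\ldots.
\]
By \eqref{ZW},
\[
w''-\tfrac16w'+\tfrac5{18}w=y-d_1n'+\bigl(\tfrac16d_1-d_3\bigr)n.
\]
Put $\zeta=e^{\sigma/6}w/y_1$ and $\hat n=e^{\sigma/6}n/y_1$. Then $\zeta''-\frac12\zeta'+\frac13\zeta$ equals $e^{\sigma/6}/y_1$ times the left side above. We integrate by parts, using $n(0)=0$ and $f(\ell)=0$, and get
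\begin{multline}\label{constraint}
\int e^{\sigma/6}\hy f=\zeta(0)f_1+\bigl(\tfrac12\zeta(0)-\zeta'(0)\bigr)f_0-\zeta(\ell)f'(\ell)\\
+\int\zeta\chi-\int\hat n\bigl(d_1f'+(\tfrac13d_1-d_3)f\bigr).
\end{multline}
Here
\[
\zeta(0)=d_1-d_3\rho,\qquad\tfrac12\zeta(0)-\zeta'(0)=\tfrac13\zeta(0)-d_3+d_2\rho\ge1.234.
\]
The constant $\Lambda:=\frac23+2\zeta(0)$ satisfies $|\Lambda-2\rho|\le0.53$ for $|\rho-1|\le0.03$.

\emph{Step 3: the size of $\zeta$ and $\hat n$.} Let $z=\omega+\frac16$ and $d_0=\frac23d(1-\omega)\approx0.4273+1.0485i$, so that $|d_0|\le1.133$. By Lemma \ref{lem:sharp}(iii),
\[
\bigl|\zeta-\Re(d_0e^{z\sigma})\bigr|\le0.109e^{-\sigma/3}+1.11e^{-\ell/3-(\ell-\sigma)}.
\]
Moreover,
\[
\int_0^\infty\bigl(\Re(d_0e^{z\sigma})\bigr)^2d\sigma=\frac34|d_0|^2-\Re\frac{d_0^2}{4z}\le0.805^2.
\]
Since $\ell\ge8.9$ and $\sigma_0\ge4.1$, it follows that
\[
\|\zeta\|\le0.98,\qquad\|\zeta\|_{L^2(\sigma_0,\ell)}\le0.43,\qquad|\zeta(\ell)|\le0.13.
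\]
We also have $\theta^2\le0.436$ and $e^\sigma\theta^2\le\frac{16}9e^\sigma|Z|^2\le3.8$. Hence
\[
\|\hat n\|\le\tfrac16\cdot0.436^{5/6}\cdot3.8^{1/6}\,\|\theta\|/y_1\le0.08.
\]

\emph{Step 4: conclusion.} Multiply \eqref{constraint} by $2\bar f_0$, take the real part and add \eqref{Fplus}. The terms in $\chi$, $f'(\ell)$, $f'$ and $f$ are absorbed by completing squares. The cost is $|f_0|^2$ times at most
\[
\frac{0.98^2}{0.63}+0.43^2\Bigl(\frac1{0.47}-\frac1{0.63}\Bigr)+\frac{0.13^2}{0.1}+0.08^2\Bigl(\frac{0.211^2}{0.02}+\frac{0.287^2}{0.008}\Bigr)\le1.88.
\]
The remaining coefficient of $|f_0|^2$ is at least $0.538+2\cdot1.234-1.88\ge1.12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cross}]
Let $\int_0^Le^{\sigma/6}yf=0$. By \eqref{split} and Lemmas \ref{lem:head} and \ref{lem:tail},
\[
F_{1/6}(f)\ge\N^2-(1.4+0.53\cdot0.86)\,\N|f_0|+1.17|f_0|^2.
\]
The right side is a positive definite form in $(\N,|f_0|)$, since $1.86^2<4\cdot1.17$. So $F_{1/6}(f)\le0$ forces $\N=0$ and $f_0=0$. Then $f=0$ on $(0,s_1)$, and the last claim of Lemma \ref{lem:tail} gives $f=0$ on $(s_1,L)$.
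\end{proof}

\section{Existence of an unstable eigenvalue}\label{sec:unst}

We return to the variable $s$. Let $\theta(s;\alpha)$ solve $\theta'''=\sin\theta$ with initial data $(\psi_-,\alpha,0)$, and let $z=\partial_\alpha\theta$. Then $z'''=z\cos\theta$ with initial data $(0,1,0)$. So $z''(L)>0$ along any solution with $|\theta|<\pi/2$. The implicit function theorem, applied to $\theta''(L;\alpha)=0$, shows that $\Psi$ is smooth. It also gives
\begin{equation}\label{slope}
\frac{d}{dL}\Psi(L^3)=-\kappa(L)+\frac{z(L)}{z''(L)}\sin\theta(L)\qquad\text{for all }L>0.
\end{equation}

\begin{prop}\label{prop:unst}
If $\Psi'(c)>0$, then $A$ has a positive eigenvalue.
\end{prop}

\begin{proof}
For real $\lambda$, let $\phi_1$ and $\phi_2$ solve the differential equation $A\phi=\lambda\phi$, where $\phi_1$ has the same four Cauchy data at $s=0$ as $y$, and $\phi_2$ has data $(0,0,0,1)$. They span the solutions that satisfy the boundary conditions at $s=0$. Put $B\phi=(\phi''-\kappa\cot\theta\,\phi')(L)$. The real eigenvalues of $A$ are the zeros of
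\[
\Delta(\lambda)=\phi_1(L)B\phi_2-\phi_2(L)B\phi_1.
\]

We first show that $\Delta>0$ for large $\lambda$. Multiply $\kappa^2$, $b$ and $\kappa\cot\theta$ in \eqref{A} by $t\in[0,1]$, and adjust $\phi_1''(0)$ accordingly. By interpolation, there is $\lambda_0$ such that none of these operators has an eigenvalue in $[\lambda_0,\infty)$. For $t=0$ there is no eigenvalue in $[0,\infty)$, and the determinant at $\lambda=0$ is $L^2\sin\psi_->0$. The claim follows by continuity.

At $\lambda=0$ we have $\phi_1=y$, so $\Delta(0)=0$. To compute $\Delta'(0)$ we use the scaling symmetry. Let $\phi_3=\int_0^s\gamma\cdot\nu$. Direct calculation gives $J(\gamma\cdot\nu)=-3y$, so $A\phi_3=3y$. Also $\phi_3$ satisfies both boundary conditions at $s=0$, and $B\phi_3=0$ and $\phi_3(L)=2\A$. Thus $\partial_\lambda\phi_1|_{\lambda=0}-\phi_3/3$ is a combination of $y$ and $\phi_2$. It follows that
\[
\Delta'(0)=\tfrac23\A\,B\phi_2|_{\lambda=0}.
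\]

Let $v\nu+\tau T$ be the variation of $\gamma$ obtained by varying $\alpha$, with $\gamma(0)$ fixed. The varied curves satisfy $\kappa_s=y$. By \eqref{var},
\[
Jv=0,\qquad v'+\kappa\tau=z,\qquad v\cos\theta+\tau\sin\theta=z''.
\]
The data of $v$ at $s=0$ are $(0,0,1)$, so $v=\phi_2'$ at $\lambda=0$. Hence, by \eqref{slope},
\[
B\phi_2=z(L)-\frac{\kappa(L)z''(L)}{\sin\theta(L)}=-\frac{z''(L)}{\sin\psi_+}\,\frac d{dL}\Psi(L^3)<0.
\]
Since $\A>0$ by Lemma \ref{lem:area}, we get $\Delta'(0)<0$. Therefore $\Delta$ has a positive zero.
\end{proof}

\section{Proof of the main results}\label{sec:main}

It remains to pass from the spectrum of $A$ to the nonlinear problem.

\begin{prop}\label{prop:nonlin}
If the conclusion of Lemma \ref{lem:spec} holds, then $\W$ is stable. If $A$ has an eigenvalue with positive real part, then $\W$ is unstable.
\end{prop}

\begin{proof}
\emph{Step 1: the time-one map.} Choose a smooth vector field $X$ along $\gamma$ with $X\cdot\nu=1$ that is horizontal at the endpoints. Up to reparametrization, the curves near $\gamma$ with endpoints on the axis are the curves $\gamma+\varrho X$ with $\varrho$ small. In the moving frame, \eqref{SDB} becomes a quasilinear fourth order equation $\varrho_t=\mathcal F(\varrho)$. At each end it has one boundary condition of order one and one of order three, which we write together as $\mathcal B(\varrho)=0$. The linearization at $\varrho=0$ is \eqref{lin}. The admissible curves near $\gamma$ form a smooth Banach manifold $\mathcal M=\{\mathcal B=0\}$ in $C^{4+\beta}([0,L])$.

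The principal part of \eqref{lin} is $v_t=-v''''$ with $v'=v'''=0$ at the ends, which satisfies the complementing condition. We use Solonnikov's Schauder theory \cite{So} on $[0,1]\times[0,L]$. It states that the inhomogeneous version of \eqref{lin} defines an isomorphism from $C^{1+\beta/4,4+\beta}$ onto the space of compatible H\"older data. The boundary operators have order less than four, so compatibility only means that the initial value satisfies the boundary conditions at $t=0$.

By the implicit function theorem, each small $\varrho_0\in\mathcal M$ therefore has a unique small solution on $[0,1]$, and it depends smoothly on $\varrho_0$. Let $\Phi(\varrho_0)\in\mathcal M$ be its value at $t=1$.

The area is conserved, and its differential at $0$ is $v\mapsto\int v$. So $\Phi$ restricts to the submanifold $\mathcal M_0\subset\mathcal M$ of curves with the same area as $\gamma$. On the tangent space of $\mathcal M_0$, the derivative $\Phi'(0)$ is the time-one map of \eqref{lin}. It is smoothing, hence compact. Through $v=\phi'$, its non-zero eigenvalues and generalized eigenspaces are those of $e^A$. The translates of $\gamma$ form a smooth curve of fixed points in $\mathcal M_0$, tangent to $y'=\sin\theta$.

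\emph{Step 2: stability.} Under the first hypothesis, $1$ is a simple eigenvalue of $\Phi'(0)$, and the rest of the spectrum lies in a disc of radius less than $1$. Choose coordinates $(h,\xi)$ on $\mathcal M_0$ in which the translates are $\{\xi=0\}$ and $\xi$ lies in the complementary spectral subspace. Then
\[
\Phi(h,\xi)=\Bigl(h+O(\|\xi\|),\ M\xi+O\bigl((|h|+\|\xi\|)\|\xi\|\bigr)\Bigr),
\]
with $\|M\|<1$ in an equivalent norm. By induction, the iterates $(h_n,\xi_n)$ of a small initial point stay small, $\|\xi_n\|$ decays geometrically, and $\sum|h_{n+1}-h_n|\le C\|\xi_0\|$. Smooth dependence on the initial value extends this to non-integer times. This proves the estimate in Definition \ref{def}, with $\mu=1$, for data in $\mathcal M_0$.

For a general admissible curve $\Gamma(0)$ near $\gamma$, let $\mu^2$ be the ratio of its area to that of $\gamma$. This is well defined and close to $1$ by Lemma \ref{lem:area}. We apply the above to the solution $\mu^{-1}\Gamma(\mu^4t)$.

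\emph{Step 3: instability.} Under the second hypothesis, the compact operator $\Phi'(0)$ has eigenvalues outside the closed unit disc. By the strong unstable manifold theorem \cite[Section 5]{HPS}, there is a local manifold in $\mathcal M_0$, tangent to the corresponding spectral subspace, each point of which has a backward orbit converging to $0$.

This manifold is not tangent to the curve of translates. So it contains a small $\varrho_*$ that is not a translate of $\gamma$. The curve $\varrho_*$ has the same non-zero area as $\gamma$. Hence it is not of the form $\mu\gamma+h\vec e_1$, and it has positive Hausdorff distance from the set of these curves. Its backward orbit provides the initial curves required in Definition \ref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:upper}, Lemma \ref{lem:spec} and Proposition \ref{prop:nonlin}. In part (ii) we may assume, by (i), that $y$ has an interior zero, and we use Proposition \ref{prop:cross} in place of Proposition \ref{prop:upper}. Part (iii) follows from Propositions \ref{prop:unst} and \ref{prop:nonlin}.

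We turn to (iv). For every $l\in\mathbb N$ there is a value of $c$ for which $s=1$ is the $2l$-th zero of $\Theta(\cdot\,;c)$; see the proof of \cite[Theorem 7.1]{KK}. So $\Psi$ has infinitely many zeros.

At a zero of $\Psi$ we have $\theta(L)=y(L)=0$, and hence $\kappa(L)\ne0$. By \eqref{slope}, the zero is simple, and $\Psi'$ and $\kappa(L)$ have opposite signs there. Since $\Psi(0+)=\psi_->0$, the zeros form a sequence $c_1^*<c_2^*<\cdots$, with $\Psi'(c_k^*)<0$ for odd $k$ and $\Psi'(c_k^*)>0$ for even $k$.

For $k\le2j-1$, choose disjoint small open intervals $I_k\ni c_k^*$ on whose closures $\Psi'$ and $\kappa(L)$ do not vanish. Let $m_j>0$ be the infimum of $|\Psi|$ over $(0,\sup I_{2j-1}]\setminus\bigcup_kI_k$. If $0<\psi_+<m_j$, the equation $\Psi(c)=\psi_+$ has exactly one solution in each $I_k$, and no other solution below $\sup I_{2j-1}$. For odd $k$ the corresponding wave has $\kappa(L)>0$, and it is stable by (ii). For even $k$ it has $\Psi'>0$, and it is unstable by (iii).
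\end{proof}

\begin{rem}\label{rem:last}
Theorem \ref{thm:main} does not cover a wave that has all three of the following properties: it meets the axis between its endpoints, its curvature at the front is negative, and $\Psi'(c)\le0$. By \eqref{slope}, in the normalization of Section \ref{sec:lin} such waves lie in the range
\[
0<\frac{-\kappa(L)}{\sin\psi_+}\le\frac{z(L)}{z''(L)}.
\]
At the upper end of this range $\Psi'(c)=0$, and the computation in Section \ref{sec:unst} shows that $0$ is a multiple eigenvalue of $A$. We expect the waves strictly inside the range to be stable, so that the sign of $\Psi'$ would decide stability whenever it is non-zero. We have not proved this. In Section \ref{sec:cross} the boundary term at the front would have the unfavorable sign, and our estimates are not sharp enough to absorb it.
\end{rem}

\end{document}
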